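\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{items}
 {\begin{enumerate}\renewcommand{\labelenumi}{\alph{enumi})}}
 {\end{enumerate}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\BO}{\mathbb{B}_{\mathcal{O}}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Deformations of Border Bases in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreuzer and Robbiano asked whether an ideal with an $\OO$-border basis can be
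joined to its border term ideal by a flat family of border bases over $K[z]$.
They did this in two steps when $\OO$ has a maxdeg border. In two
indeterminates we construct a single such family for every convex order ideal,
over any field. We then show that the general answer is negative already in two
indeterminates, where all border basis schemes are smooth and irreducible.
If $\OO$ has $\mu$ terms and both its mean exponents are at least
$11\sqrt{\mu}$, then every family through a very general set of $\mu$ complex
points consists of translates of that set.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $\OO$ be an order ideal in the monoid $\TT^n$ of
terms of $P=K[x_1,\dots,x_n]$, that is, a finite set of terms containing all
divisors of its elements. We write $\mu=\#\OO$. An ideal $I\subset P$ has an
{\it $\OO$-border basis} if $\OO$ is a $K$-basis of $P/I$. These ideals are the
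$K$-points of the {\it border basis scheme} $\BO$. One of them is the
{\it border term ideal} $\BT_\OO$, generated by the terms outside~$\OO$.

By an {\it $\OO$-family} we mean an ideal $J\subset P[z]$ such that $\OO$ is a
$K[z]$-basis of $P[z]/J$. Its {\it fibers} are the ideals
$J_c=J|_{z\mapsto c}$ for $c\in K$. Such a family is flat, and it is the same
thing as a morphism $\mathbb{A}^1\to\BO$. The problem studied by Kreuzer and
Robbiano in~\cite{KR3} is to find, for a given $I$, an $\OO$-family with
$J_1=I$ and $J_0=\BT_\OO$. Their main result
\cite[Theorems~2.4 and~5.3]{KR3} joins $I$ to $\BT_\OO$ by a chain of two
families if $\OO$ has a {\it maxdeg border}. This means that, for some positive
weights, no border term has smaller degree than a term of~$\OO$.

Later work has taken two directions. The first concerns the weaker question
whether $\BO$ is connected; see \cite{R1}, \cite{KR4} and
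\cite[Remark~7.3]{KR5}. For $n=2$ connectedness is no obstacle, since $\BO$ is
then smooth and irreducible by Fogarty's theorem~\cite{F}. The second is the
search for planar order ideals for which $\BO$ is an affine space, so that the
desired family can be taken to be a line. Sufficient conditions were given by
Huibregtse~\cite{Hu}. Boxes and, over perfect fields, order ideals with a maxdeg
border are treated in the work of Kreuzer, Long and Robbiano, surveyed
in~\cite{R2}. These results leave open whether the family always exists in the
plane. We prove the following.

\begin{enumerate}
\item If $\OO\subset\TT^2$ is convex, then over any field every ideal with an
$\OO$-border basis is joined to $\BT_\OO$ by one explicit $\OO$-family
(Theorem~\ref{thm:convex}). Convex order ideals include all planar ones with a
maxdeg border and all boxes.

\item If both mean exponents of $\OO\subset\TT^2$ are at least $11\sqrt\mu$,
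then the vanishing ideal of a generic set of $\mu$ points can only be deformed
by translating the points (Theorem~\ref{thm:rigid}). No chain of $\OO$-families
joins it to $\BT_\OO$. Over $\mathbb{R}$ or $\mathbb{C}$, this applies to all
point sets outside a set of measure zero.
\end{enumerate}

Thus, over $\mathbb{C}$, the problem of~\cite{KR3} has a positive answer for all
order ideals in $\TT^n$ if and only if $n=1$ (Corollary~\ref{cor:no}). We do not
obtain a complete classification of the planar order ideals, nor a
counterexample over $\mathbb{Q}$; see Remark~\ref{rem:open}.

Section~\ref{sec:convex} contains the proof of~(1). We scale the border basis,
take the polynomial part of its syzygy matrix, and pass to the maximal minors.
Deforming Hilbert--Burch matrices is a well-established method; see \cite{ES},
\cite{CV} and~\cite{O}. The examples in~\cite{O} show that it need not preserve
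the colength. Here convexity ensures that $\OO$ remains a basis.

The proof of~(2) occupies the rest of the paper. It follows the known principle
that logarithmic pluricanonical forms prevent a variety from being covered by
affine lines (see \cite{KM} and~\cite{CZ}), although we use no compactification
and argue directly with degrees in~$z$. In Section~\ref{sec:generic} we
differentiate a family with respect to the coordinates of its generic fiber.
The symplectic form of the Hilbert scheme (\cite{B}, \cite{N}) shows that the
resulting Jacobian has non-negative degree. In Section~\ref{sec:estimates} we
use this to remove rows and columns from an interpolation determinant at a
controlled cost. Section~\ref{sec:rigid} compares the resulting lower bound for
the determinant of $\OO$ with an upper bound coming from a nearly square order
ideal.

\section{Deformation to the Border Term Ideal in the Convex Case}
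\label{sec:convex}

From now on $P=K[x,y]$, and we identify the term $x^iy^j$ with the point
$(i,j)\in\mathbb{R}^2$. In this section $K$ is arbitrary.

\begin{definition}
An order ideal $\OO\subset\TT^2$ is called {\it convex} if no term outside $\OO$
lies in the interior of the convex hull of~$\OO$.
\end{definition}

Terms on the boundary of the hull are allowed to be missing. An order ideal
with a maxdeg border is convex. Indeed, a term in the interior of the hull has
smaller weighted degree than some term of $\OO$, whereas every term outside
$\OO$ is a multiple of a border term. Boxes and the sets
$\{x^iy^j\mid i^2+j^2\le N\}$ are convex too.

Let the rows of $\OO$ have lengths $\ell_0\ge\dots\ge\ell_{r-1}\ge1$, and put
$\ell_r=0$. The border terms $b_j=x^{\ell_j}y^j$, $0\le j\le r$, generate
$\BT_\OO$. We put $R=K[z]$ and work over $R((x^{-1}))$. In this section
``degree'' means degree in $x$, and rows and columns of matrices are numbered
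from~$0$. For a square matrix $A$ of size $r+1$, we let $A'$ be its upper left
block of size~$r$. Furthermore, we set
$$
E=(1_r\mid 0),\quad C=(0\mid 1_r),\quad
\Lambda=\diag(x^{\ell_0},\dots,x^{\ell_r}),\quad H_0=\Lambda'C\Lambda^{-1}.
$$
The non-zero entries of $H_0$ are the powers $x^{\ell_i-\ell_{i+1}}$ in
positions $(i,i+1)$.

For a matrix $M$ of size $r\times(r+1)$, let $m(M)$ be the column whose $j$-th
entry is $(-1)^{r-j}$ times the minor obtained by deleting column~$j$. Appending
a last row $v$ to $M$ gives a matrix with determinant $v\,m(M)$. Hence we have
\begin{equation}\label{eq:minors}
M\,m(M)=0,\qquad m(AMB^{-1})=\frac{\det A}{\det B}\,B\,m(M).
\end{equation}
Note that $m(yE-H_0)=(b_0,\dots,b_r)^{\rm tr}$. Convexity enters only through
the following lemma.

\begin{lemma}\label{lem:minors}
Let $\OO$ be convex. Let $N$ be a matrix of size $r\times(r+1)$ over
$x^{-1}R[[x^{-1}]]$ whose last column is zero. For $j<r$, write the $j$-th entry
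of $m(yE-H_0+N)$ as $\sum_{k<r}u_{jk}\,x^{\ell_k}y^k$. Then $(u_{jk})$ belongs
to ${\rm GL}_r(R[[x^{-1}]])$.
\end{lemma}

\begin{proof}
Let $f$ be the least concave function on $[0,r-1]$ with $f(j)\ge\ell_j-1$ for
all~$j$. It describes the right-hand boundary of the convex hull of $\OO$, and
it is non-increasing. Convexity of $\OO$ says that
$\theta_j=\ell_j-f(j)$ lies in $[0,1]$. The numbers $\sigma_i=f(i)-f(i+1)$
satisfy $0\le\sigma_0\le\dots\le\sigma_{r-2}$. If $\sigma_i=0$, then
$f(i+1)=\ell_0-1$. This forces $\ell_j=\ell_0$ for some $j\ge i+1$, and so
$\theta_i=1$.

Fix $j<r$. The only non-zero entry in the last column of $yE-H_0+N$ is
$-x^{\ell_{r-1}}$ in row $r-1$. So our minor is $\pm x^{\ell_{r-1}}$ times the
determinant on the rows $0,\dots,r-2$ and the columns
$\{0,\dots,r-1\}\setminus\{j\}$. Expand it into products which take, from each
row, an entry of one of $yE$, $-H_0$, $N$. Give an entry in position $(i,c)$
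the weight (degree)$\,+\,\theta_c-\theta_i$. Then $y$ has weight $0$, and the
entry of $H_0$ in row $i$ has weight~$\sigma_i$. An entry of $N$ in row $i$ has
weight at most $-\theta_i$, which is strictly less than $\sigma_i$ by the
preceding paragraph.

The products not involving $N$ contribute $b_j$. Consider a non-zero product
which involves $N$ and has exactly $k$ factors~$y$. Let $e$ be its degree,
including the factor $x^{\ell_{r-1}}$. Adding up the weights gives
$$
e-\ell_{r-1}+\theta_{r-1}-\theta_j<\sigma_k+\dots+\sigma_{r-2}=f(k)-f(r-1).
$$
Equivalently, $e-\ell_k<\theta_j-\theta_k$. Since $e-\ell_k$ is an integer, we
get $e\le\ell_k$, and equality implies $\theta_k<\theta_j$. Thus all $u_{jk}$
lie in $R[[x^{-1}]]$. If the indices are ordered by the values $\theta_j$, then
$(u_{jk})$ is unitriangular modulo~$x^{-1}$, and hence invertible.
\end{proof}

We identify a row $(v_0,\dots,v_{r-1})\in R[x]^r$ with $\sum v_ky^k$. Suppose
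that $G$ is a square matrix over $R[x]$ with
$G\Lambda'^{-1}\in{\rm GL}_r(R[[x^{-1}]])$. Then a row $v\in R[x]^r$ lies in
$\langle\OO\rangle_R$ if and only if all entries of $vG^{-1}$ have negative
degree. Taking the polynomial part of $vG^{-1}$ therefore gives
\begin{equation}\label{eq:division}
R[x]^r=R[x]^r\,G\;\oplus\;\langle\OO\rangle_R.
\end{equation}
The same holds with $K$ in place of~$R$.

\begin{theorem}{\bf (Deformation of Convex Border Bases)}\label{thm:convex}\\
Let $\OO\subset\TT^2$ be convex, let $I$ have an $\OO$-border basis, and let
$g_j$ be the element of this basis with border term $b_j$, for $0\le j\le r$.
Define the square matrix $G$ over $K[z,x]$ by
$$
b_j+z\,(g_j-b_j)=\sum_{k=0}^r G_{jk}\,y^k .
$$
Let $H$ be the polynomial part, with respect to $x$, of $G'CG^{-1}$, and let $J$
be the ideal generated by the maximal minors of $yE-H$.
\begin{items}
\item The ideal $J$ is an $\OO$-family.
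\item We have $J_0=\BT_\OO$ and $J_1=I$.
\end{items}
\end{theorem}

\begin{proof}
The matrix $U=G\Lambda^{-1}$ is congruent to the identity modulo $x^{-1}$. The
last column of both $G$ and $U$ is the last unit vector. Hence $EG=G'E$,
$EU=U'E$ and $\det U=\det U'$. Put
$$
\widetilde H=G'CG^{-1}=U'H_0U^{-1}.
$$
The last column of $\widetilde H$ is the last column of $G'$, so it is
polynomial. Consequently $N=U'^{-1}(\widetilde H-H)U$ satisfies the hypotheses
of Lemma~\ref{lem:minors}. We have $yE-H=U'(yE-H_0+N)U^{-1}$, and
\eqref{eq:minors} yields
\begin{equation}\label{eq:transform}
(m_0,\dots,m_r)^{\rm tr}:=m(yE-H)=U\,m(yE-H_0+N).
\end{equation}

We prove~a). The polynomial $m_r$ is monic of degree $r$ in $y$, and
$m_0,\dots,m_{r-1}$ have smaller degree in~$y$. The first equation
in~\eqref{eq:minors} shows that $ym_j\in\sum_{k\le r}R[x]\,m_k$ for $j<r$. Hence
$$
J=\sum_{j<r}R[x]\,m_j+R[x,y]\,m_r .
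$$
It follows that $R[x,y]/J$ is the quotient of $R[x]^r$ by the row space of the
coefficient matrix of $m_0,\dots,m_{r-1}$. By~\eqref{eq:transform} this matrix
is $U'\,(u_{jk})\,\Lambda'$. Now Lemma~\ref{lem:minors}
and~\eqref{eq:division} show that $\OO$ is an $R$-basis of $R[x,y]/J$.

Next we prove~b). At $z=0$ we have $G=\Lambda$ and $H=H_0$, so
$J_0=(b_0,\dots,b_r)$. Now put $z=1$, and write
$\mathbf{y}=(1,y,\dots,y^r)^{\rm tr}$ and
$\mathbf{g}=(g_0,\dots,g_r)^{\rm tr}=G\mathbf{y}$. Since
$I\cap\langle\OO\rangle_K=0$, formula~\eqref{eq:division} for $G'$ shows that
$g_0,\dots,g_{r-1}$ generate the $K[x]$-module of all elements of $I$ of degree
less than $r$ in~$y$. Thus $yE\mathbf{g}=H_1\mathbf{g}$ for some matrix $H_1$
over $K[x]$. On the other hand,
$$
yE\mathbf{g}=G'\,yE\mathbf{y}=G'C\mathbf{y}=\widetilde H\mathbf{g}.
$$
The $g_j$ are linearly independent over $K((x^{-1}))$, so $\widetilde H=H_1$ is
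polynomial at $z=1$. There we get $N=0$, and \eqref{eq:transform} gives
$m_j=g_j$. Hence $J_1\subseteq I$, and both ideals have colength~$\mu$.
\end{proof}

The following ideal is deformed in two steps in
\cite[Examples~2.9 and~5.4]{KR3}. The theorem does it in one.

\begin{example}
Let ${\rm char}(K)\ne2$, let $\OO=\{1,x,x^2,y,y^2\}$, and put
$w=x^2-x-\frac12y^2-\frac12y$. Consider the ideal with $g_0=x^3-x$, $g_1=xy+w$,
$g_2=xy^2+w$ and $g_3=y^3-y$. We find
$$
H=\begin{pmatrix}
-z(x+z-1) & x^2-z+\frac12z(x+z) & \frac12z(x+z) & 0\\[2pt]
-z^2 & z(x-1)+\frac12z^2 & 1+\frac12z^2 & -\frac12z\\[2pt]
-z^2 & zx+\frac12z^2 & \frac12z^2 & x-\frac12z
\end{pmatrix}.
$$
The four maximal minors of $yE-H$ generate the required family.
\end{example}

\section{Families through Generic Points}\label{sec:generic}

In the remainder of the paper we let $\OO\subset\TT^2$ be an order ideal with
$\mu\ge2$ terms, and we assume that ${\rm char}(K)=0$ or ${\rm char}(K)>\mu$.

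\begin{definition}
A set $\XX=\{(\alpha_1,\beta_1),\dots,(\alpha_\mu,\beta_\mu)\}\subset K^2$ is
called {\it generic} if there are derivations $D_1,\dots,D_{2\mu-2}$ of $K$
whose values on the $2\mu-2$ differences $\alpha_p-\alpha_\mu$,
$\beta_p-\beta_\mu$ $(p<\mu)$ form an invertible matrix.
\end{definition}

In characteristic zero this just says that the differences are algebraically
independent over $\mathbb{Q}$. In positive characteristic one may take for $K$
the field of rational functions in the $\alpha_p,\beta_p$ over the prime field.

In any characteristic, genericity implies that the differences are algebraically
independent over the prime field. To see this, differentiate a relation of least
degree: all its partial derivatives must vanish, which is impossible over a
perfect field. The span of an order ideal is invariant under translations, and
its interpolation determinant is a non-zero polynomial in the differences.
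Hence the vanishing ideal $I(\XX)$ of a generic set has an $\OO$-border basis.

\medskip
We now fix a generic set $\XX$ and an $\OO$-family $J$ with $J_1=I(\XX)$. Let
$\mathcal{A}_x,\mathcal{A}_y$ be the multiplication matrices of $A=P[z]/J$ in
the basis $\OO$. Their entries lie in $K[z]$. Let
$$
\FF=K^{\rm sep}((z^{-1/\mu!})).
$$
From here on, $\deg$ denotes the degree in $z$ on $\FF$, with
$\deg 0=-\infty$. The discriminant of $A$ does not vanish at $z=1$, so
$A\otimes K(z)$ is \'etale of dimension~$\mu$. As $\mu!$ is invertible in $K$,
this algebra is at most tamely ramified at infinity and splits over~$\FF$. So
$J$ defines $\mu$ distinct points
$$
P_p=(x_p,y_p)\in\FF^2,\qquad p\in Z=\{1,\dots,\mu\}.
$$

Extend the $D_i$ to $K^{\rm sep}$, and let them act coefficientwise on~$\FF$.
For $f\in\FF$ put $df=(D_1f,\dots,D_{2\mu-2}f)$, regarded as an element of the
exterior algebra of $\FF^{2\mu-2}$. The degree of an element of this algebra is
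the largest degree of its coordinates. We have
\begin{equation}\label{eq:log}
\deg df\le\deg f,\qquad \deg(\phi\wedge\psi)\le\deg\phi+\deg\psi .
\end{equation}

All the following quantities are needed only up to sign. For $Y\subseteq Z$ and
$q\in Y$, we set
$$
\xi_Y=\bigwedge_{p\in Y\setminus\{q\}}d(x_p-x_q),\qquad
\eta_Y=\bigwedge_{p\in Y\setminus\{q\}}d(y_p-y_q),\qquad
\omega=\xi_Z\wedge\eta_Z .
$$
They do not depend on~$q$. We let $V_x(Y)$ and $V_y(Y)$ be the Vandermonde
determinants of $(x_p)_{p\in Y}$ and $(y_p)_{p\in Y}$. For an order ideal $S$
with $\#S=\#Y$, we let
$$
\Delta_S(Y)=\det\big(t(P_p)\big)_{t\in S,\;p\in Y}.
$$
Empty determinants equal~$1$. None of these quantities changes when all points
are translated by the same vector of~$\FF^2$.

\begin{proposition}\label{prop:integral}
In this setting the following claims hold.
\begin{items}
\item We have $\deg\omega\ge0$. In particular $\omega\ne0$, and the differences
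$x_p-x_\mu$, $y_p-y_\mu$ $(p<\mu)$ are algebraically independent over the prime
field.
\item The numbers $L_x=\deg V_x(Z)$ and $L_y=\deg V_y(Z)$ are non-negative.
\item For every order ideal $S$ with $\mu$ terms, we have
$\deg\Delta_\OO(Z)\le\deg\Delta_S(Z)$.
\end{items}
\end{proposition}

\begin{proof}
First we show~a). Put
$\mathcal{X}=\mathcal{A}_x-\frac1\mu\tr(\mathcal{A}_x)\,1_\mu$, and define
$\mathcal{Y}$ in the same way. Consider the polynomials
$$
\Omega_{ij}=\tr\big(D_i\mathcal{X}\cdot D_j\mathcal{Y}
-D_j\mathcal{X}\cdot D_i\mathcal{Y}\big)\in K[z].
$$
Let $Q$ be the matrix evaluating $\OO$ at the points $P_p$. Then
$\mathcal{X}=Q^{-1}XQ$ and $\mathcal{Y}=Q^{-1}YQ$, where the diagonal matrices
$X,Y$ contain the coordinates $\tilde x_p,\tilde y_p$ of the points relative to
their barycenter. With $\Theta^i=(D_iQ)Q^{-1}$ we have
$D_i\mathcal{X}=Q^{-1}(D_iX+[X,\Theta^i])Q$, and similarly for $\mathcal{Y}$.
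Thus
$$
\tr(D_i\mathcal{X}\cdot D_j\mathcal{Y})=\sum_pD_i\tilde x_p\,D_j\tilde y_p
-\sum_{p,q}(x_p-x_q)(y_p-y_q)\,\Theta^i_{pq}\Theta^j_{qp}.
$$
The last sum is symmetric in $i$ and $j$. Hence $(\Omega_{ij})$ is the matrix of
the two-form
$$
\sum_pd\tilde x_p\wedge d\tilde y_p=\sum_{p,q<\mu}
\big(\delta_{pq}-\tfrac1\mu\big)\,d(x_p-x_\mu)\wedge d(y_q-y_\mu).
$$
The matrix $(\delta_{pq}-\frac1\mu)_{p,q<\mu}$ has determinant $1/\mu$. So, if
$W$ is the single coordinate of $\omega$, then
$W^2=\mu^2\det(\Omega_{ij})\in K[z]$.

Evaluation at $z=1$ commutes with the $D_i$, and the same calculation applies to
the points of~$\XX$. Since $\XX$ is generic, it shows that $\det(\Omega_{ij})$
does not vanish at $z=1$. Thus $W^2$ is a non-zero polynomial, and
$\deg\omega\ge0$. Algebraic independence follows as it did for~$\XX$.

By~a), all Vandermonde determinants and all $\Delta_S(Y)$ are non-zero. Now
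$V_x(Z)^2$ is the discriminant of the characteristic polynomial of
$\mathcal{A}_x$, so it lies in $K[z]$. The same holds for $y$, which proves~b).
Finally, $\Delta_S(Z)/\Delta_\OO(Z)$ is the determinant of the matrix expressing
$S$ in the basis $\OO$ of~$A$. It is a non-zero element of $K[z]$, and c)
follows.
\end{proof}

\section{Degree Estimates}\label{sec:estimates}

We keep the setting of the preceding section and write $v^+=\max\{v,0\}$. The
growth of the family at infinity, up to translation, is measured by
$$
h=h_x+h_y,\qquad\text{where}\quad
h_x=\min_{q\in Z}\sum_{p\in Z}\big(\deg(x_p-x_q)\big)^+
$$
and $h_y$ is defined in the same way.

\begin{lemma}\label{lem:upper}
Let $Y\subseteq Z$ be non-empty, and let $S$ be an order ideal with $\mu$ terms,
all of whose exponents are less than~$s$.
\begin{items}
\item We have $\deg\xi_Y\le h_x$ and $\deg\eta_Y\le h_y$.
\item We have $\deg\Delta_S(Z)\le(s-1)\,h$.
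\end{items}
\end{lemma}

\begin{proof}
After a translation we may assume that $h_x=\sum_p(\deg x_p)^+$ and
$h_y=\sum_p(\deg y_p)^+$. The form $\xi_Y$ is a signed sum of wedge products of
distinct $dx_p$, so a) follows from~\eqref{eq:log}. For~b), expand the
determinant.
\end{proof}

Our next goal is to bound $h$ in terms of $L_x+L_y$. The difficulty is that
large differences of points may be compensated by very small ones. The next
lemma detects this by means of a spanning tree.

\begin{lemma}\label{lem:tree}
Let $a_1,\dots,a_\mu\in\FF$ be distinct, put $v_{pq}=\deg(a_p-a_q)$, and assume
that $L=\sum_{p<q}v_{pq}\ge0$. Then there is a spanning tree on $Z$ such that the
sum $t$ of the $v_{pq}$ over its edges satisfies
$$
\min_q\sum_pv_{pq}^+\;+\;2t\;\le\;\frac{6L}{\mu-1}.
$$
\end{lemma}

\begin{proof}
Renumber the elements greedily: having chosen $a_1,\dots,a_i$, choose $a_{i+1}$
so that $\delta_i=\min_{j\le i}v_{i+1,j}$ is as large as possible. Then
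$\delta_1\ge\dots\ge\delta_{\mu-1}$. Joining $i+1$ to an index at which the
minimum is attained gives a spanning tree with $t=\sum\delta_i$.

The difference of any two of $a_1,\dots,a_{i+1}$ has degree at least~$\delta_i$.
By the ultrametric inequality, a later element differs from at most one of them
by an element of smaller degree. So, for every $j\ge i$, at least $i$ of the
numbers $v_{j+1,1},\dots,v_{j+1,j}$ are at least~$\delta_i$. For every
non-decreasing function $\varphi$ this gives
\begin{equation}\label{eq:dominate}
\sum_{p<q}\varphi(v_{pq})\ge\sum_{i=1}^{\mu-1}(\mu-i)\,\varphi(\delta_i).
\end{equation}
Let $k$ be the number of positive $\delta_i$, and put
$T^+=\sum_{i\le k}\delta_i$ and $T^-=-\sum_{i>k}\delta_i$. Thus $t=T^+-T^-$.
Chebyshev's sum inequality yields
$$
\sum_{i\le k}(\mu-i)\delta_i\ge\Big(\mu-\frac{k+1}2\Big)T^+,\qquad
\sum_{i>k}(\mu-i)\delta_i\ge-\frac{\mu-k}2\,T^- .
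$$
Using \eqref{eq:dominate} with $\varphi(v)=v$ and with $\varphi(v)=\min\{v,0\}$,
we obtain
\begin{equation}\label{eq:two}
2L\ge(\mu-1)T^++(\mu-k)\,t,\qquad
\sum_{p<q}v_{pq}^+\le L+\frac\mu2\,T^- .
\end{equation}

We claim that $T^++t\le4L/(\mu-1)$. If $t\ge0$, then
$T^++t\le2T^+\le4L/(\mu-1)$ by~\eqref{eq:two}. If $t<0$ and $k\ge1$, then
\eqref{eq:two} gives $(\mu-1)(T^++t)\le2L\le 4L$. If $k=0$, then $T^++t\le0$.
This proves the claim.

Averaging over $q$, the second inequality in~\eqref{eq:two} shows that
$\min_q\sum_pv^+_{pq}\le2L/\mu+T^-$. It remains to add $2t$ and to observe that
$T^-+2t=T^++t$.
\end{proof}

\begin{proposition}\label{prop:height}
We have $(\mu-1)\,h\le6\,(L_x+L_y)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:integral}.b, the lemma applies to $(x_p)$ and to
$(y_p)$. Let $t_x,t_y$ be the resulting sums. Up to sign, $\xi_Z$ is the wedge
product of the forms $d(x_p-x_q)$ over the edges of any spanning tree. Hence
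$\deg\xi_Z\le t_x$, and likewise $\deg\eta_Z\le t_y$.
Proposition~\ref{prop:integral}.a now gives $t_x+t_y\ge\deg\omega\ge0$. Adding
the two inequalities provided by the lemma finishes the proof.
\end{proof}

The Laplace expansion of an interpolation determinant along one column of an
order ideal involves the products appearing in the next proposition. The
proposition says that the determinant cannot be much smaller than any one of
these products. In other words, it limits the cancellation in the expansion.

\begin{proposition}{\bf (Removing a Column)}\label{prop:peel}\\
Let $S$ be a non-empty order ideal, let $Y\subseteq Z$ with $\#Y=\#S$, and put
$S'=\{t\mid xt\in S\}$. Let $Y=Y'\sqcup C\sqcup\{q\}$ be any partition with
$\#Y'=\#S'$. Then
$$
\deg\Delta_{S'}(Y')+\deg V_y(C)\le\deg\Delta_S(Y)+h .
$$
The same holds with the roles of $x$ and $y$ interchanged.
\end{proposition}

\begin{proof}
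The case $S=\{1\}$ is clear, so we fix $t_0\in S\setminus\{1\}$. After a
translation we may assume that $P_q=(0,0)$. Then the coordinates of the other
points are algebraically independent over the prime field. The square system
$$
\sum_{p\in Y\setminus\{q\}}\lambda_p\,t(P_p)=
\begin{cases}1&\text{if }t=t_0,\\0&\text{otherwise,}\end{cases}
\qquad t\in S\setminus\{1\},
$$
has determinant $\pm\Delta_S(Y)$. By Cramer's rule and algebraic independence,
all entries $\lambda_p$ of its solution are non-zero. Applying $d$, we get
$$
\sum_pt(P_p)\,d\lambda_p=-\sum_p\lambda_p
\Big(\frac{\partial t}{\partial x}(P_p)\,dx_p
+\frac{\partial t}{\partial y}(P_p)\,dy_p\Big).
$$

Take the wedge product of these equations over all $t\in S\setminus\{1\}$, and
multiply it by $\xi_{Z\setminus Y'}\wedge\eta_{Z\setminus C}$. On the right,
only the $dx_p$ with $p\in Y'$ and the $dy_p$ with $p\in C$ survive. So the
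right-hand side becomes $\pm(\prod_p\lambda_p)\det(B)\,\omega$, where $B$ has
entries $\frac{\partial t}{\partial x}(P_p)$ for $p\in Y'$ and
$\frac{\partial t}{\partial y}(P_p)$ for $p\in C$.

The terms of $S\setminus\{1\}$ not divisible by $x$ are $y,\dots,y^{\#C}$, and
their $x$-derivatives vanish. The $x$-derivatives of the other terms are
multiples of the terms of~$S'$. Hence $B$ is block triangular, and
$\det B=\kappa\,\Delta_{S'}(Y')V_y(C)$. Here $\kappa$ is, up to sign, a product
of positive integers less than $\mu$, so $\kappa\ne0$ in~$K$. We have proved the
identity
$$
\kappa\,\Delta_{S'}(Y')\,V_y(C)\;\omega=\pm\,\Delta_S(Y)
\bigwedge_{p\in Y\setminus\{q\}}\frac{d\lambda_p}{\lambda_p}
\;\wedge\;\xi_{Z\setminus Y'}\wedge\eta_{Z\setminus C}.
$$
Now compare degrees. We have $\deg\omega\ge0$, each $d\lambda_p/\lambda_p$ has
degree at most $0$ by~\eqref{eq:log}, and the last two factors together have
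degree at most $h$ by Lemma~\ref{lem:upper}.a.
\end{proof}

\section{Rigid Border Bases}\label{sec:rigid}

We denote the barycenter of $\OO$ by $(\bar\imath,\bar\jmath)$. Thus
$\bar\imath$ and $\bar\jmath$ are the mean exponents of $x$ and $y$ in the terms
of~$\OO$. Let $\rho$ be the least integer with $x^\rho y^\rho\notin\OO$. Clearly
$1\le\rho\le\sqrt\mu$.

\begin{theorem}{\bf (Rigidity of Generic Border Bases)}\label{thm:rigid}\\
Let ${\rm char}(K)=0$ or ${\rm char}(K)>\mu$, and suppose that
\begin{equation}\label{eq:criterion}
\min\{\bar\imath,\bar\jmath\}\;\ge\;3\sqrt\mu+7\rho+1 .
\end{equation}
This holds in particular if $\min\{\bar\imath,\bar\jmath\}\ge11\sqrt\mu$. Let
$\XX\subset K^2$ be a generic set of $\mu$ points, and let $J$ be an
$\OO$-family having $I(\XX)$ as a fiber. Then every fiber of $J$ is the
vanishing ideal of a translate of~$\XX$.
\end{theorem}

\begin{proof}
After shifting $z$ we may assume that $J_1=I(\XX)$, so the results of
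Sections~\ref{sec:generic} and~\ref{sec:estimates} apply. Let
$s=\lceil\sqrt\mu\,\rceil$. There is an order ideal $S$ with $\mu$ terms, all of
whose exponents are less than~$s$. Proposition~\ref{prop:integral}.c and
Lemma~\ref{lem:upper}.b give
\begin{equation}\label{eq:up}
\deg\Delta_\OO(Z)\le(s-1)\,h .
\end{equation}

To get a lower bound, we remove the first $\rho$ columns of $\OO$ one after the
other, and then the remaining rows, of which there are at most~$\rho$. Choose any
bijection $\OO\to Z$. At each step we apply Proposition~\ref{prop:peel}, taking
for $q$ the index assigned to the first term of the removed column or row, and
for $C$ the indices assigned to its other terms. Adding the resulting
inequalities and using~\eqref{eq:up}, we obtain
\begin{equation}\label{eq:sum}
\sum_{\text{columns}}\deg V_y(C)+\sum_{\text{rows}}\deg V_x(C)
\le(2\rho+s-1)\,h .
\end{equation}

Let us count the linear factors of these Vandermonde determinants. The number of
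factors $y_p-y_{p'}$ is the sum of $(j-1)^+$ over all $x^iy^j\in\OO$ with
$i<\rho$. The other terms of $\OO$ have $j<\rho$, so this number is at least
$\mu(\bar\jmath-\rho-1)$. The number of factors $x_p-x_{p'}$ is the sum of
$(i-\rho-1)^+$ over $\OO$, which is at least $\mu(\bar\imath-\rho-1)$.

Now average~\eqref{eq:sum} over all bijections $\OO\to Z$. The average degree of
a factor $x_p-x_{p'}$ is $L_x/\binom\mu2\ge0$, and similarly for~$y$. Together
with Proposition~\ref{prop:height}, this yields
$$
\big(\min\{\bar\imath,\bar\jmath\}-\rho-1\big)\,\frac{2(L_x+L_y)}{\mu-1}
\le(2\rho+s-1)\,h\le3(2\rho+s-1)\,\frac{2(L_x+L_y)}{\mu-1}.
$$
Since $s-1<\sqrt\mu$, hypothesis~\eqref{eq:criterion} gives
$\min\{\bar\imath,\bar\jmath\}-\rho-1>3(2\rho+s-1)$. Therefore $L_x+L_y=0$, and
hence $h=0$.

Thus all differences $x_p-x_q$ and $y_p-y_q$ have degree at most~$0$, and so do
the centered coordinates $\tilde x_p,\tilde y_p$. With $\mathcal{X},\mathcal{Y}$
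as in the proof of Proposition~\ref{prop:integral} and new indeterminates
$T,u,v$, consider
$$
\det(T-u\mathcal{X}-v\mathcal{Y})=\prod_{p\in Z}(T-u\tilde x_p-v\tilde y_p).
$$
Its coefficients lie in $K[z]$ and have degree at most~$0$, so they do not depend
on~$z$. After the substitution $z\mapsto c$, its linear factors give the zeros of
$J_c$ relative to their barycenter. Comparing with $c=1$, we see that the zero
set of $J_c$ is a translate of~$\XX$. It consists of $\mu$ distinct points, and
$J_c$ has colength $\mu$, so $J_c$ is its vanishing ideal.
\end{proof}

Here are two kinds of order ideals to which the theorem applies.

\begin{example}\label{ex:hook}
Let $\OO=\{1,x,\dots,x^a,y,\dots,y^a\}$. Then $\mu=2a+1$, $\rho=1$ and
$\bar\imath=\bar\jmath=a(a+1)/(4a+2)>a/4$. The inequality
$a/4\ge3\sqrt{2a+1}+8$ holds for all $a\ge350$. So
\eqref{eq:criterion} is satisfied for these $a$, starting with $\mu=701$.
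\end{example}

\begin{example}
Let $\OO=\{x^iy^j\mid(i+1)(j+1)\le N\}$ be the hyperbolic cross. We have
$\mu\le N(1+\log N)$, and the first row alone gives
$\bar\imath=\bar\jmath\ge N(N-1)/(2\mu)$. Hence $\bar\imath/\sqrt\mu$ tends to
infinity with $N$, and \eqref{eq:criterion} holds for all large~$N$.
\end{example}

\begin{corollary}\label{cor:no}
Let $K$ and $\OO$ satisfy the hypotheses of Theorem~\ref{thm:rigid}, and let
$\XX\subset K^2$ be a generic set of $\mu$ points.
\begin{items}
\item The ideal $I(\XX)$ has an $\OO$-border basis, but no finite chain of
$\OO$-families joins it to $\BT_\OO$.
\item For $n\ge2$, regard $\OO$ as an order ideal in $\TT^n$, with $x=x_1$ and
$y=x_2$. Then the same is true for the ideal $I(\XX)+(x_3,\dots,x_n)$.
\item Over $\mathbb{R}$ or $\mathbb{C}$, the deformation to the border term
ideal exists for all order ideals in $\TT^n$ and all their border bases if and
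only if $n=1$.
\end{items}
\end{corollary}

\begin{proof}
A translate of a generic set is generic. By the theorem, every ideal reached
from $I(\XX)$ by a chain is therefore radical. The ideal $\BT_\OO$ is not
radical, so a) follows.

For~b), let $J$ be an $\OO$-family in $n$ indeterminates. Since
$\OO\subset\TT^2$, the ideal $J\cap K[z][x,y]$ is a planar $\OO$-family. Its
fiber at $c$ is contained in $J_c\cap K[x,y]$, and both have colength $\mu$, so
they are equal. A chain in $n$ indeterminates would thus give one in the plane.

Claim~c) follows from b) and Example~\ref{ex:hook} if $n\ge2$. If $n=1$, the
ideal $(g)$ with $g$ monic of degree $\mu$ is joined to $(x^\mu)$ by the family
$(x^\mu+z(g-x^\mu))$.
\end{proof}

\begin{remark}\label{rem:open}
Two questions are not answered by these results.
\begin{items}
\item For which $\OO\subset\TT^2$ does the deformation always exist?
Theorems~\ref{thm:convex} and~\ref{thm:rigid} do not cover the order ideals
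which are neither convex nor satisfy~\eqref{eq:criterion}. We have not tried to
optimize the constants in that condition.
\item Is there a planar counterexample over $\mathbb{Q}$ or over a finite field?
Our proof differentiates with respect to the coordinates of the points, and so
it does not apply over these fields.
\end{items}
\end{remark}

\end{document}
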